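\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Uniqueness of the cylindrical Simons cone via symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sz\'ekelyhidi's theorem that $C\times\R$, with $C$ the Simons cone, is the unique tangent cone of an area-minimizing hypersurface at any point where it occurs with multiplicity one. In place of the distance to the cone we estimate the failure of the hypersurface to be $SO(4)\times SO(4)$-invariant. This quantity does not see the non-integrable Jacobi field, and the stability inequality prevents it from concentrating on the singular line. Neither the Hardt-Simon foliation nor a \L{}ojasiewicz inequality is used.
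\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A tangent cone of an area-minimizing hypersurface $M$ at a point $0\in M$ is a limit of dilations $\lambda_iM$ with $\lambda_i\to\infty$. It is not known in general whether the limit can depend on the sequence. By Allard-Almgren~\cite{AA81} and Simon~\cite{Simon83} it cannot if some tangent cone has multiplicity one and a smooth link. Simon~\cite{Simon94} went on to treat many cylinders $C\times\R^k$, under hypotheses ensuring that their degree one Jacobi fields come from rotations. This fails for the Simons cone $C=C(S^3\times S^3)$, since in coordinates $(x,y)\in\R^8\times\R$ the cylinder $C\times \R$ carries the additional Jacobi field $\phi=y^3|x|^{-2}-y$. That case was settled by Sz\'ekelyhidi~\cite{Sz20}, and our purpose is to give a simpler proof of his result.

\begin{thm}\label{thm:main}
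Let $C$ be the Simons cone, and let $M$ be a hypersurface which is area-minimizing near $0\in\R^9$. If one tangent cone of $M$ at $0$ is $C\times\R$ with multiplicity one, then $M$ has no other tangent cone at $0$.
\end{thm}

The proof in \cite{Sz20} constructs minimal comparison surfaces modeled on $\phi$ by gluing. Firester-Tsiamis-Wang~\cite{FTW} adapted it to $C(S^2\times S^4)\times\R$. Recently Lihn~\cite{Lihn} and Huang-Zhao~\cite{HZ} found proofs without comparison surfaces. These measure the distance to the cylinder by means of the Hardt-Simon foliation~\cite{HS85}, and control it near the singular line by the barrier estimates of \cite{Sz20,ES24}. A second blow-up at the scale of the leaves, together with the non-vanishing of the second coefficient in the expansion of a leaf, then yields an inequality of \L{}ojasiewicz type. The results of \cite{Lihn,HZ} go beyond Theorem~\ref{thm:main}: they cover $C\times\R^k$ and, like the published version of \cite{Sz20}, stationary varifolds. Our argument uses stability and $k=1$, and it gives no rate of convergence. In return it needs none of the ingredients just listed.

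The idea is to leave the distance from $M$ to the cone unestimated. Write $x=(x',x'')\in\R^4\times\R^4$, split the unit normal $\nu$ of $M$ accordingly, and consider
\[ U=(x'\wedge\nu',\,x''\wedge\nu''). \]
The components of $U$ are the Jacobi fields on $M$ generated by $G=SO(4)\times SO(4)$, so $U$ vanishes exactly when $M$ is $G$-invariant. Using $\Vert U\Vert_{L^2}$ as the excess removes both difficulties of the problem. First, stability gives
\[ 2\int_M \frac{|U|^2}{|x|^2}\,\eta^2\leq\int_M|U|^2|\nabla\eta|^2 \]
for cutoff functions $\eta$, so the excess cannot concentrate on the singular line. Second, on the linearized level $U$ is the derivative of the graphing function along the $G$-orbits, and this derivative annihilates $\phi$. As in the integrable case, the excess therefore decays geometrically after small rigid motions, for as long as $M$ stays near $C\times\R$. It follows that $M$ could only drift away from $C\times\R$ through $G$-invariant cones. These are described by an ODE, and an explicit identity shows that none of them is close to $C\times\R$, other than $C\times\R$ itself.

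Several of these ideas have precedents. Proving symmetry first and then studying an ODE is the approach of Simon-Solomon~\cite{SS86} and Mazet~\cite{Mazet} to hypersurfaces asymptotic to quadratic cones. Improving the normal components of rotation fields from one scale to the next is the idea of the neck improvement theorem of Brendle-Choi~\cite{BC19}. The inequality above is an analogue, for rotations, of the tilt estimate of Schoen-Simon~\cite{SS81}, who test stability with the length of a vector of translational Jacobi fields. The fact that $C\times\R$ is isolated among minimal cones up to rotation is due to Sz\'ekelyhidi~\cite{Sz20}. Our ODE identity is an exact version, in the invariant setting, of the integration against $\phi$ performed in \cite{Sz20,Lihn,HZ}.

The paper is arranged as follows. Section~\ref{sec:Jacobi} contains the linear decay estimate, Section~\ref{sec:cones} deals with invariant cones, and Section~\ref{sec:nonconc} proves the inequality above. These three sections are independent of each other. They are combined in Section~\ref{sec:main}.

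\subsection{Notation and conventions}
Let $\mathcal{M}$ be the set of area-minimizing boundaries in $B_2\subset\R^9$, taken up to orientation, and let $d$ be a metric on $\mathcal{M}$ inducing varifold convergence. We use the following standard facts, for which see \cite{SimonGMT}.
\begin{itemize}
\item $\mathcal{M}$ is compact, and $\mathrm{Area}(M\cap B_s(z))\leq \mathrm{const}\cdot s^8$ for $M\in\mathcal{M}$ and $B_s(z)\subset B_2$. Along a convergent sequence the supports converge locally in the Hausdorff sense, and the convergence is smooth with multiplicity one near regular points of the limit.
\item The singular set of $M\in\mathcal{M}$ has Hausdorff dimension at most one.
\item On the regular part of $M$, normal components of Killing fields lie in the kernel of $L_M=\Delta+|A_M|^2$, and $\int|A_M|^2f^2\leq\int|\nabla f|^2$ for Lipschitz $f$ with compact support.
\end{itemize}
An area-minimizing current of codimension one is locally a sum of minimizing boundaries, with no cancellation of mass. In Theorem~\ref{thm:main} each summand passing through $0$ contributes a non-zero multiple of $C\times\R$ to the tangent cone, so there is only one such summand. We may thus assume that $M$ is a boundary. Orientations can be ignored since the set of tangent cones at a point is connected.

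The following notation is used throughout.
\begin{itemize}
\item Points are $z=(x,y)=(x',x'',y)\in\R^4\times\R^4\times\R$, with $r=|x|$ and $\rho=|z|$. We identify $\R^8$ with $\{y=0\}$, and call $\{r=0\}$ the axis.
\item $V=C\times\R=\{|x'|=|x''|\}$. Its regular part $V^*=V\cap\{r>0\}$ has the unit normal $n=(x',-x'',0)/r$. The link of $C$ is $\Sigma=S^3(1/\sqrt2)\times S^3(1/\sqrt2)$.
\item $G=SO(4)\times SO(4)$ acts on $(x',x'')$ and has Lie algebra $\mathfrak{g}\subset\mathfrak{so}(9)$. The standard basis of $\mathfrak{g}$ consists of the twelve generators of rotations in coordinate planes. Matrices are given the operator norm.
\item For a function $f$ on $V^*$ and $Q\in\mathfrak{g}$, $X_Qf$ is the derivative of $f$ along the vector field $Qz$. We write $Xf$ for the vector of the $X_Qf$, with $Q$ in the standard basis.
\item $C_0,C_1,\ldots$ are absolute constants.
\end{itemize}

\section{Jacobi fields on $C\times\R$}\label{sec:Jacobi}
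In this section we show that a Jacobi field with no $G$-invariant part agrees with an infinitesimal rigid motion, up to an error decaying faster than degree one. Write points of $V^*$ as $(r\omega,y)$ with $\omega\in\Sigma$. The $G$-orbits are the sets where $(r,y)$ is constant, the area element is $r^6\,dr\,d\omega\,dy$, and
\[ L_V=\partial_r^2+\frac6r\partial_r+\partial_y^2+\frac{\Delta_\Sigma+6}{r^2}. \]
Each $X_Q$ commutes with $\Delta_\Sigma$ and $L_V$, and $|Xf|^2=\frac12|\nabla_\Sigma f|^2$. The eigenvalues of $-\Delta_\Sigma$ are $2j(j+2)+2k(k+2)$ for $j,k\geq0$, so the first four are $0,6,12,16$. The eigenspace for $6$ is spanned by the coordinates $\omega_j$, and that for $12$ by the products $\omega'_j\omega''_k$.

\begin{prop}\label{prop:linear}
Let $w$ be a smooth solution of $L_Vw=0$ on $V^*\cap B_1$, with mean zero on every $G$-orbit and $\int_{V\cap B_1}|Xw|^2\leq1$. Then there are $S\in\mathfrak{so}(9)$ and $c\in\R^8$ with $|S|+|c|\leq C_0$, such that $\tilde w=w-(Sz+c)\cdot n$ satisfies
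\[ \int_{V\cap B_\theta}|X\tilde w|^2\leq C_0\theta^{11}\qquad\text{for all }\theta\leq 1/4. \]
\end{prop}
\begin{proof}
We regard functions of $(r,y)$ as functions of $(\xi,y)\in\R^7\times\R$, with $r=|\xi|$. Then $\partial_r^2+6r^{-1}\partial_r+\partial_y^2$ is the Euclidean Laplacian $\Delta$. An $L^2$ function which is harmonic or subharmonic away from $\{\xi=0\}$ remains so across this line, in the sense of distributions. Indeed, cutting off a test function on $\{r<s\}$ changes its Laplacian by $O(s^{-2}s^{7/2})$ in $L^2$. Below, all implied constants are absolute.

\medskip
\noindent{\em Step 1.} Let $h(r,y)$ be the coefficient in $w$ of a normalized eigenfunction of $-\Delta_\Sigma$ with eigenvalue $\mu\in\{6,12\}$. Then $\Vert h\Vert_{L^2(B_1)}=O(1)$ and $\Delta h=(\mu-6)r^{-2}h$. If $\mu=6$, then $h$ is harmonic in $B_1$ and even in $\xi$. If $\mu=12$, then $h\xi_1/r$ is harmonic in $B_1$, odd in $\xi_1$ and even in the other $\xi_j$. By interior estimates, on $B_{1/4}$ we have respectively
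\[ h=\alpha+\beta y+O(\rho^2),\qquad h=\gamma r+O(\rho^2), \]
with $\alpha,\beta,\gamma=O(1)$. The leading terms contribute multiples of $\omega_j$, $y\omega_j$ and $r\omega_j'\omega_k''$ to $w$. Up to constant factors these are the normal components of the Killing fields
\[ e_j,\qquad ye_j-x_je_9,\qquad x_k''e_j'-x_j'e_k''. \]
We define $S$ and $c$ so that $(Sz+c)\cdot n$ is the sum of all these contributions.

\medskip
\noindent{\em Step 2.} Let $\hat w$ be the projection of $w$ to the eigenspaces with $\mu\geq16$. Put $W=X\hat w$ and $h(r,y)=\Vert W(r,\cdot,y)\Vert_{L^2(\Sigma)}$, so that again $\Vert h\Vert_{L^2(B_1)}=O(1)$. The components of $W$ are Jacobi fields lying in the same eigenspaces. Hence wherever $h>0$ we have, with norms and inner product in $L^2(\Sigma)$,
\[ \tfrac12\Delta h^2=\Vert\partial_rW\Vert^2+\Vert\partial_yW\Vert^2+r^{-2}\langle W,(-\Delta_\Sigma-6)W\rangle\geq|\nabla h|^2+10r^{-2}h^2, \]
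that is, $\Delta h\geq10r^{-2}h$. In particular $h$ is subharmonic, so $h\leq C_1$ on $B_{3/4}$. For $|y_0|\leq1/4$ and $\epsilon>0$ consider
\[ \Psi=4C_1\big(8r^{3/2}+(y-y_0)^2\big)+\epsilon r^{-1} \]
on the ball of radius $1/2$ around $(0,y_0)$. We have $\Psi\geq h$ on the boundary and near $\{r=0\}$, and
\[ (\Delta-10r^{-2})\Psi\leq4C_1(2-2r^{-1/2})<0. \]
So $h-\Psi$ has no positive maximum. Setting $y=y_0$ and letting $\epsilon\to0$ gives $h\leq32C_1r^{3/2}$ on $B_{1/4}$.

Since $w$ has no component with $\mu=0$, the two steps show that $\Vert X\tilde w\Vert_{L^2(\Sigma)}=O(\rho^{3/2})$ on $B_{1/4}$. Squaring and integrating gives the result.
\end{proof}

\section{Invariant cones near $C\times\R$}\label{sec:cones}
This section is devoted to the following statement.

\begin{prop}\label{prop:cones}
There is a $\delta_1>0$ such that $V$ is the only $G$-invariant cone $K\in\mathcal{M}$ with $d(K,V)\leq\delta_1$.
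\end{prop}

We parametrize the $G$-orbits in $S^8\cap\{x'\neq0,\,x''\neq0\}$ by the strip of points $(t,\psi)\in\R\times(-\pi/4,\pi/4)$, setting
\[ |x'|=\sech t\,\cos(\pi/4-\psi),\qquad|x''|=\sech t\,\sin(\pi/4-\psi),\qquad y=\tanh t. \]
The cone $V$ corresponds to $\{\psi=0\}$. The quotient metric is $\sech^2t\,(dt^2+d\psi^2)$, and the orbits have volume proportional to $\sech^6t\,\cos^32\psi$. These orbits are six dimensional, so an invariant cone $K\in\mathcal{M}$ is smooth along them. Its link therefore determines a properly embedded, possibly disconnected, curve $\gamma$ in the strip. As in Hsiang-Lawson~\cite{HL71}, $\gamma$ is critical for the weighted length
\[ \int\Omega\,ds,\qquad\Omega=\sech^7t\,\cos^32\psi, \]
where $s$ is Euclidean arc length. In terms of the unit tangent $T$ this means that $\frac{d}{ds}(\Omega T)=\nabla\Omega$. For a graph $\psi(t)$ the equation reads
\begin{equation}\label{eq:ode}
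\psi''=(1+\psi'^2)(7\tanh t\,\psi'-6\tan2\psi).
\end{equation}
Note that the reflections $t\mapsto-t$ and $\psi\mapsto-\psi$ preserve solutions.

On the link of $V$ we have $4\phi/r=4(\sinh^3t-\sinh t)=\sinh3t-7\sinh t$. We extend this function holomorphically, and use it to define a vector field $Y$ on the strip and a function $J$ along $\gamma$:
\[ g=\sinh3\zeta-7\sinh\zeta,\quad\zeta=t+\sqrt{-1}\,\psi,\qquad Y=(-\im g,\re g),\qquad J=\Omega\,Y\cdot T. \]

\begin{lemma}\label{lem:flux}
Along $\gamma$ we have $dJ/ds=p(t)q(\psi)$, where
\[ p(t)=\sech^7t\,(\sinh3t+7\sinh t),\qquad q(\psi)=4\cos^22\psi\,\sin^3\psi\,(5-4\sin^2\psi). \]
In particular $dJ/ds$ has the sign of $t\psi$. Moreover $J\to0$ along every end of $\gamma$.
\end{lemma}
\begin{proof}
Since $g$ is holomorphic, $T\cdot D_TY=-\im g'$ for every unit vector $T$. So
\[ \Omega^{-1}\frac{dJ}{ds}=-\im g'+Y\cdot\nabla\log\Omega=-\im g'+7\tanh t\,\im g-6\tan2\psi\,\re g. \]
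Using $\tanh t\cosh3t=\sinh3t-2\sinh t$, we have
\begin{align*}
\im g'&=3\sinh3t\sin3\psi-7\sinh t\sin\psi,\\
\tanh t\,\im g&=(\sinh3t-2\sinh t)\sin3\psi-7\sinh t\sin\psi,\\
\re g&=\sinh3t\cos3\psi-7\sinh t\cos\psi.
\end{align*}
It follows that
\begin{align*}
\Omega^{-1}\frac{dJ}{ds}&=\sinh3t\,\big[4\sin3\psi-6\tan2\psi\cos3\psi\big]\\
&\quad+7\sinh t\,\big[6\tan2\psi\cos\psi-6\sin\psi-2\sin3\psi\big].
\end{align*}
After multiplication by $\cos2\psi$, each bracket equals $5\sin\psi-\sin5\psi=4\sin^3\psi\,(5-4\sin^2\psi)$. This gives the formula. For the last claim, an end of $\gamma$ leaves every compact subset of the strip, and $|J|\leq\Omega|g|\leq C_2e^{-4|t|}\cos^32\psi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cones}]
Suppose that $K_i\neq V$ are invariant cones converging to $V$, with associated curves $\gamma_i$. For each $t_0$, once $i$ is large, $\gamma_i\cap\{|t|\leq t_0\}$ is the graph of a solution $\psi_i$ of \eqref{eq:ode}, and $\psi_i\to0$ smoothly.

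\medskip
\noindent{\em Step 1.} We claim that every component of $\gamma_i\cap\{t>1,\psi>0\}$ has an endpoint on $\{t=1\}$. Suppose that some component does not, and orient it. By Lemma~\ref{lem:flux}, $J$ is strictly increasing along it, so it is an arc and not a loop. Each end of this arc is either an end of $\gamma_i$, where $J\to0$, or a point of $\{t>1,\psi=0\}$. At a point of the second kind $J=\Omega\,g(t)\,d\psi/ds$, and $g(t)>0$ because $\sinh t>1$. Hence $J\geq0$ at the initial end and $J\leq0$ at the terminal end. This contradiction proves the claim.

By reflection the claim also holds with $\psi<0$. Since $\gamma_i$ crosses $\{t=1\}$ just once, and transversally, $\gamma_i\cap\{t>1,\psi\neq0\}$ has at most one component. Thus $\psi$ does not change sign on $\gamma_i\cap\{t>1\}$. The same applies to $\{t<-1\}$.

\medskip
\noindent{\em Step 2.} Let $\epsilon_i=|\psi_i(0)|+|\psi_i'(0)|$. If $\epsilon_i=0$, then $\psi_i$ vanishes on $[-2,2]$, so Step 1 gives $\gamma_i=\{\psi=0\}$ and $K_i=V$. Therefore $\epsilon_i>0$. Along a subsequence $\psi_i/\epsilon_i$ converges in $C^1_{loc}(\R)$ to a non-zero solution of $v''-7\tanh t\,v'+12v=0$. In the variable $\tau=\sinh t$ this equation is $(1+\tau^2)v_{\tau\tau}-6\tau v_\tau+12v=0$, so
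\[ v=\alpha(\tau^3-\tau)+\beta(\tau^4-6\tau^2+1),\qquad(\alpha,\beta)\neq(0,0). \]
Let $\sigma_\pm\in\{1,-1\}$ be the sign of $v$ near $t=\pm\infty$. By Step 1, $\sigma_+\psi\geq0$ on $\gamma_i\cap\{t>1\}$ for large $i$.

The curve $\gamma_i$ crosses $\{t=0\}$ only once. Following it from the crossing point into $\{t>0\}$, we therefore obtain an arc $\gamma_i^+$ which runs out to an end of $\gamma_i$. Let $J_i$ be the value of $J$ at the initial point. Lemma~\ref{lem:flux} gives $-J_i=\int_{\gamma_i^+}pq\,ds$. Since $\sigma_+pq\geq0$ on the part where $t>1$, and $q(\psi)=20\psi^3+O(\psi^5)$, for every $t_0>1$ we get
\[ \liminf_{i\to\infty}\,(-\sigma_+\epsilon_i^{-3}J_i)\geq20\int_0^{t_0}\sigma_+p\,v^3\,dt. \]
As $t\to\infty$, $p$ is comparable to $e^{-4t}$, while $\sigma_+v$ grows at least like $e^{3t}$. So the right side is positive for large $t_0$, and $\sigma_+J_i<0$ for large $i$. On $\{t=0\}$ we have $Y=(7\sin\psi-\sin3\psi,0)$, so $J_i$ has the sign of $\psi_i(0)$. We conclude that $\sigma_+\psi_i(0)<0$. Reflecting in $t$ gives $\sigma_-\psi_i(0)<0$ as well.

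In particular $\sigma_+=\sigma_-$. By the formula for $v$ this forces $\sigma_+\beta>0$. But $\beta=v(0)=\lim\psi_i(0)/\epsilon_i$, so $\sigma_+\beta\leq0$, which is a contradiction.
\end{proof}

\section{Non-concentration}\label{sec:nonconc}
We now introduce the excess. The axis of rotation is allowed to move, in order to absorb the translation $c$ in Proposition~\ref{prop:linear}.

\begin{definition}
Let $M\in\mathcal{M}$ have unit normal $\nu=(\nu',\nu'',\nu_9)$, and let $a=(a',a'')\in\R^8$. On the regular part of $M$ we set
\[ U_{M,a}=\big((x'-a')\wedge\nu',\,(x''-a'')\wedge\nu''\big),\qquad E(M,a)=\Vert U_{M,a}\Vert_{L^2(M\cap B_1)}. \]
\end{definition}

The components of $U_{M,a}$ are the Jacobi fields $Q(z-a)\cdot\nu$, with $Q$ in the standard basis of $\mathfrak{g}$. We have $E(V,0)=0$. Since $|U_{M,a}|^2$ is a continuous function of $a$, the point and the tangent plane, $E$ is continuous at every pair $(K,a)$ in which $K$ is a cone. The next estimate is the heart of the proof. Note that it does not require $M$ to be close to $V$.

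\begin{prop}\label{prop:nonconc}
For all $M\in\mathcal{M}$ and $a\in\R^8$ we have
\[ \int_{M\cap B_{1/2}}\frac{|U_{M,a}|^2}{|x-a|^2}\leq C_3E(M,a)^2, \]
where the integrand is taken to be zero wherever $U_{M,a}=0$.
\end{prop}
\begin{proof}
To lighten the notation we move the origin to $a$, and write $U_{M,a}=(U',U'')$, so that $U'=x'\wedge\nu'$. We first show that wherever $U'\neq0$,
\begin{equation}\label{eq:kato}
|\nabla U'|^2-\big|\nabla|U'|\big|^2\geq\frac{2|U'|^2}{|x'|^2}.
\end{equation}
The left side is the sum, over an orthonormal basis of tangent vectors $e$, of the squared length of the component of $\nabla_eU'$ orthogonal to $U'$. At the given point choose an orthonormal basis $v_1,\ldots,v_4$ of the first factor $\R^4$, such that $x'=|x'|v_1$ and $\nu'$ is in the span of $v_1,v_2$. Then $|U'|=|x'|\,|\nu'\cdot v_2|$. For $k=3,4$ the vector $v_k$ is orthogonal to $\nu$, hence tangent to $M$, and
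\[ \nabla_{v_k}U'=v_k\wedge\nu'+x'\wedge\nabla_{v_k}\nu'. \]
The unit bivector $v_k\wedge v_2$ is orthogonal to $U'$ and to the last term. Its inner product with $\nabla_{v_k}U'$ is therefore $\nu'\cdot v_2=\pm|U'|/|x'|$. Summing over $k=3,4$ proves \eqref{eq:kato}.

Let $\eta$ be Lipschitz, with compact support in the regular part of $M$. Pairing the equation $L_MU'=0$ with $\eta^2U'$, and applying stability to $\eta|U'|$, we get
\begin{align*}
\int|\nabla(\eta U')|^2-|A_M|^2\eta^2|U'|^2&=\int|U'|^2|\nabla\eta|^2,\\
\int\big|\nabla(\eta|U'|)\big|^2-|A_M|^2\eta^2|U'|^2&\geq0.
\end{align*}
The difference of the integrands on the left is $\eta^2\big(|\nabla U'|^2-|\nabla|U'||^2\big)\geq 0$ almost everywhere. We subtract, use \eqref{eq:kato} and $|x'|\leq|x|$, and add the corresponding inequality for $U''$. In the original coordinates the result is
\begin{equation}\label{eq:hardy}
2\int_M\frac{|U_{M,a}|^2}{|x-a|^2}\,\eta^2\leq\int_M|U_{M,a}|^2|\nabla\eta|^2.
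\end{equation}
The singular set has zero $\mathcal{H}^6$-measure, so by the area bounds it can be cut off by functions of arbitrarily small Dirichlet energy on $M\cap B_1$. Since $U_{M,a}$ is bounded, Fatou's lemma extends \eqref{eq:hardy} to all $\eta\in C^1_c(B_1)$. It remains to choose $\eta=1$ on $B_{1/2}$.
\end{proof}

\section{The main argument}\label{sec:main}
Propositions~\ref{prop:linear} and \ref{prop:nonconc} lead to the following decay estimate for the excess.

\begin{prop}\label{prop:decay}
There are $\theta\in(0,1/4)$ and $\delta_0\in(0,\delta_1)$ with the following property. If $M\in\mathcal{M}$ and $a\in\R^8$ satisfy $d(M,V)+|a|<\delta_0$, then there are $R\in SO(9)$ and $b\in\R^8$ such that
\[ |R-\mathrm{Id}|+|b-a|\leq C_0E(M,a),\qquad E(\theta^{-1}RM,\theta^{-1}b)\leq\tfrac12E(M,a). \]
\end{prop}
\begin{proof}
Fix $\theta<1/4$ with $C_0\theta<1/4$. If no $\delta_0$ works, then the conclusion fails along a sequence $(M_i,a_i)\to(V,0)$. Write $U_i=U_{M_i,a_i}$ and $\epsilon_i=E(M_i,a_i)$. Then $\epsilon_i\to0$, and $\epsilon_i>0$ since otherwise we could take $R=\mathrm{Id}$ and $b=a_i$.

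\medskip
\noindent{\em Step 1.} We first identify the limit of $U_i/\epsilon_i$. Over an exhaustion of $V^*\cap B_1$ by $G$-invariant open sets, $M_i$ is parametrized by
\[ F_i(z)=a_i+z+f_i(z)n(z), \]
where $f_i\to0$ in $C^\infty_{loc}$. We orient $M_i$ so that $\nu\circ F_i\to n$. Since $n$ is $G$-equivariant, for $Q\in\mathfrak{g}$ we have $X_QF_i=Q(F_i-a_i)+(X_Qf_i)n$. This vector is tangent to $M_i$, so
\begin{equation}\label{eq:UX}
U_i\circ F_i=-\big(n\cdot(\nu\circ F_i)\big)\,Xf_i.
\end{equation}
The components of $U_i/\epsilon_i$ are Jacobi fields on $M_i$ with $L^2$-norm at most one. By interior estimates and \eqref{eq:UX}, $Xf_i/\epsilon_i$ is bounded in $C^m_{loc}(V^*\cap B_1)$ for every $m$.

Let $\bar f_i$ be the average of $f_i$ over the orbits. (It may be much larger than $\epsilon_i$, but we never need to estimate it.) Every element of $G$ has the form $e^Q$ with $|Q|\leq\pi$, and
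\[ f_i(e^Qz)-f_i(z)=\int_0^1(X_Qf_i)(e^{sQ}z)\,ds. \]
Averaging over $G$ shows that $(f_i-\bar f_i)/\epsilon_i$ is also bounded in each $C^m_{loc}$. Along a subsequence it converges smoothly to a function $w$ with mean zero on every orbit, and by \eqref{eq:UX}
\[ \epsilon_i^{-1}U_i\circ F_i\to-Xw\quad\text{in }C^\infty_{loc}(V^*\cap B_1). \]
It follows that $\int_{V\cap B_1}|Xw|^2\leq1$ and $XL_Vw=L_VXw=0$. Thus $L_Vw$ is constant on each orbit. It also has mean zero there, so $L_Vw=0$.

\medskip
\noindent{\em Step 2.} Let $S,c,\tilde w$ be given by Proposition~\ref{prop:linear}, and set $R_i=e^{-\epsilon_iS}$ and $b_i=a_i+\epsilon_ic$. Then $|R_i-\mathrm{Id}|+|b_i-a_i|\leq C_0\epsilon_i$. For $z\in M_i$ let $\tilde U_i(z)=U_{R_iM_i,b_i}(R_iz)$. Its components are
\[ Q(R_iz-b_i)\cdot R_i\nu=Q(z-a_i)\cdot\nu+\epsilon_i\big[SQ(z-a_i)-Q(Sz+c)\big]\cdot\nu+O(\epsilon_i^2), \]
uniformly on $M_i\cap B_1$. On $V^*$ we have $X_Qn=Qn$, and so
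\[ X_Q\big((Sz+c)\cdot n\big)=\big[SQz-Q(Sz+c)\big]\cdot n. \]
Therefore $\epsilon_i^{-1}\tilde U_i\circ F_i\to-X\tilde w$ locally uniformly on $V^*\cap B_1$, and $|\tilde U_i|\leq|U_i|+C_4\epsilon_i$ on $M_i\cap B_1$. For small $s>0$, the second fact and Proposition~\ref{prop:nonconc} give
\[ \epsilon_i^{-2}\int_{M_i\cap B_\theta\cap\{r<s\}}|\tilde U_i|^2\leq2C_3(s+|a_i|)^2+2C_4^2\,\mathrm{Area}(M_i\cap B_\theta\cap\{r<s\}). \]
The right side tends to zero if we let $i\to\infty$ and then $s\to0$. On $\{r\geq s\}$ we use the uniform convergence. We obtain
\begin{align*}
\limsup_{i\to\infty}\,\epsilon_i^{-2}E(\theta^{-1}R_iM_i,\theta^{-1}b_i)^2&=\limsup_{i\to\infty}\,\theta^{-10}\epsilon_i^{-2}\int_{M_i\cap B_\theta}|\tilde U_i|^2\\
&\leq\theta^{-10}\int_{V\cap B_\theta}|X\tilde w|^2\leq C_0\theta<\frac14.
\end{align*}
So the conclusion does hold for large $i$, a contradiction.
\end{proof}

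We can now iterate this estimate to obtain the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\lambda_i\to\infty$ with $\lambda_iM\to V$, so that $\epsilon_i=E(\lambda_iM,0)\to0$. For each large $i$ we define pairs $(M_{i,k},a_{i,k})$, starting from $(\lambda_iM,0)$ at $k=0$. If
\begin{equation}\label{eq:close}
d(M_{i,k},V)+|a_{i,k}|<\delta_0,
\end{equation}
then the next pair is $(\theta^{-1}RM_{i,k},\theta^{-1}b)$, with $R,b$ from Proposition~\ref{prop:decay}. Otherwise we stop. Every pair defined in this way satisfies $E(M_{i,k},a_{i,k})\leq2^{-k}\epsilon_i$, and hence
\[ M_{i,k}=\theta^{-k}\lambda_iR_{i,k}M,\qquad|R_{i,k}-\mathrm{Id}|\leq2C_0\epsilon_i,\qquad|a_{i,k}|\leq\theta^{-1}(\delta_0+C_0\epsilon_i), \]
for some $R_{i,k}\in SO(9)$.

\medskip
\noindent{\bf Claim:} Along any subsequence of the $i$, and for any $k_i$ for which the pairs are defined, we have $(M_{i,k_i},a_{i,k_i})\to(V,0)$.

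\medskip
\noindent{\em Proof of Claim:} By compactness we may assume that the pairs converge to some $(K,a)$, and we may also assume that $k_i\geq1$. Since $R_{i,k_i}\to\mathrm{Id}$, the limit $K$ is a tangent cone of $M$ at $0$. The surfaces $M_{i,k_i-1}$ converge to $\theta K=K$ and satisfy \eqref{eq:close}, so $d(K,V)\leq\delta_0<\delta_1$. In addition $E(K,a)=0$, which means that $Q(z-a)\cdot\nu=0$ on the regular part of $K\cap B_1$ for all $Q\in\mathfrak{g}$. Since $\nu$ is constant along rays, this implies
\[ Qz\cdot\nu=0\qquad\text{and}\qquad Qa\cdot\nu=0 \]
on the regular part of $K$. By the first identity, the characteristic function of the set bounded by $K$ has zero distributional derivative along the fields $Qz$. So $K$ is $G$-invariant, and $K=V$ by Proposition~\ref{prop:cones}. The normals of $V$ span $\R^8$, so the second identity gives $Qa=0$ for all $Q\in\mathfrak{g}$. Thus $a=0$, proving the Claim.

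\medskip
If the construction stopped for infinitely many $i$, then the last pairs would violate \eqref{eq:close}, contradicting the Claim. So for large $i$ the pairs are defined for all $k$.

Now let $K=\lim\mu_iM$ be any tangent cone at $0$. Replacing $(\mu_i)$ by a subsequence we can arrange that $\mu_i\geq\lambda_i$. Choose $k_i\geq0$ with $\theta^{-k_i}\lambda_i\leq\mu_i<\theta^{-k_i-1}\lambda_i$. Since $K$ is a cone and $R_{i,k_i}\to\mathrm{Id}$, we have $M_{i,k_i}\to K$. By the Claim, $K=V$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:cones} was only applied to an invariant tangent cone $K$ of $M$. A reader willing to quote Simon's theorem~\cite{Simon83}, that a multiplicity one tangent cone with smooth link is unique, can skip Section~\ref{sec:cones} altogether. Indeed, the singular set of $K$ is invariant and at most one dimensional, so it lies in the axis. Since $V$ is also a tangent cone, Simon's theorem shows that $K$ has a singular point $z\neq0$. A tangent cone of $K$ at $z$ is the product of $\R$ with a $G$-invariant minimizing cone in $\R^8$, and the only such cone is $C$. So $K$ has the same density at $z$ as at its vertex. It is then translation invariant along the axis, and $K=V$.
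\end{remark}

\end{document}
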